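\documentclass{ws-procs9x6}

\usepackage{amsmath, amssymb}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\erfc}{\text{erfc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\text{Re}\,}

\begin{document}

\title{Diffusive scaling and black spots at arbitrary noise strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\abstracts{
We consider the stochastic F-KPP equation, which models dipole amplitudes with pomeron loops, at any fixed strength of the noise. We prove one asymptotic formula for all moments of the amplitude, valid from the average saturation scale up to a distance equal to any multiple of the rapidity. It implies that black spots dominate in this whole region, while the error-function law holds in a window which always grows more slowly than the rapidity.}

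Our starting point is the evolution equation for the event-by-event amplitude $T$ of a dipole of size $r$. At fixed coupling and impact parameter, and with a diffusive approximation to the BFKL kernel, saturation and gluon-number fluctuations are modelled \cite{imm} by the stochastic Fisher-Kolmogorov-Petrovsky-Piscounov (F-KPP) equation
\begin{equation}\label{eq:sfkpp}
\partial_Y T=\partial_\rho^2T+T(1-T)+\sqrt{\tfrac2N\,T(1-T)}\;\nu(\rho,Y),
\qquad T(\rho,0)=\Theta(-\rho).
\end{equation}
Here $\rho$ and $Y$ are rescaled versions of $\log(1/r^2)$ and of the rapidity, $\nu$ is a unit white noise in the It\^o sense, and $N\propto1/\alpha_s^2$. All our statements concern this equation, for an arbitrary fixed $0<N<\infty$.

The moments of $T$ are described by a {\em reaction-diffusion process}. Particles on the line perform Brownian motions $B$ with generator $\partial_x^2$. Each splits in two at rate 1, and each pair merges at rate $\frac2N\delta(x-x')$, that is, according to its intersection local time. We write $\xi_t$ for the configuration at time $t$, $\xi_t(J)$ for the number of particles in $J$, and $R_t$ for the position of the rightmost one, the leader. Shiga's duality \cite{dual} states that the solution with any initial condition $0\le\phi\le1$ obeys
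\begin{equation}\label{eq:dual}
\Big\langle\prod_{x\in\xi}[1-T(x,Y)]\Big\rangle=\E_\xi\prod_{x\in\xi_Y}[1-\phi(x)],
\end{equation}
where the index $\xi$ denotes the initial configuration. For the step in \eqref{eq:sfkpp} this gives $\avg{(1-T)^j}=\Pb_{j\delta_0}(R_Y<\rho)$, with $j$ particles starting at the origin.

Let us recall what is known at large $Y$. Without noise, the solution is a travelling wave of speed 2, which accounts for geometric scaling \cite{mp}. Along rays $\rho/Y>2$ it follows the linear evolution, with intercept $1+\gamma^2$, up to a constant factor \cite{cr}. With noise, Soyez \cite{soyez}, following Ref.~\cite{himst}, averages a fixed front over a Gaussian position of variance $\sigma^2\propto Y$. He obtains {\em diffusive scaling},
\begin{equation}\label{eq:erfc}
\avg{T}\simeq\frac12\,\erfc\left(\frac{\rho-vY}{\sqrt2\,\sigma}\right),
\qquad \avg{T^2}\simeq\avg{T}\qquad\text{for }\rho-vY\ll\sigma^2 .
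\end{equation}
This law was also derived in the strong-noise limit \cite{strong}. At weak noise, corrections to it were computed \cite{msx} from the phenomenological cumulants of Ref.~\cite{bdmm}, and the case of general noise was left open. On the rigorous side, the speed $v$ is known to exist, and its weak- and strong-noise limits have been determined \cite{speed}. Fluctuations have been treated for pushed fronts at weak noise \cite{efhp}. Closest to our question, Derrida and Shi \cite{ds} estimated the exponential rate of fast fronts in a lattice version of the particle system, obtaining one-sided bounds. We know of no derivation of the asymptotic amplitude at finite noise strength.

Our main result is the following. {\em For every $N$ there is a function $\omega(\gamma)$, analytic in a neighbourhood of $[0,\infty)$, with $\omega(0)=0$, $v=\omega'(0)>0$, $\omega''>0$ and $\gamma^2\le\omega<1+\gamma^2$. Given $\rho\ge vY$, define $\gamma$ and $\sigma_\gamma$ by $\omega'(\gamma)=\rho/Y$ and $\sigma_\gamma^2=\omega''(\gamma)Y$. Then, for every $k\ge1$ and $v_1>v$, uniformly in $vY\le\rho\le v_1Y$,}
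\begin{equation}\label{eq:main}
\avg{T^k}=\frac{A_k(\gamma)}{2}\,
e^{\omega(\gamma)Y-\gamma\rho+\gamma^2\sigma_\gamma^2/2}\,
\erfc\left(\frac{\gamma\sigma_\gamma}{\sqrt2}\right)\left[1+O(Y^{-1/2})\right],
\end{equation}
{\em where $A_k$ is analytic and positive, and $A_k(0)=1$. For $\gamma$ in a small interval $[-\gamma_0,0]$, the formula with $k=1$ and $|\gamma|$ in the error function gives $1-\avg{T}$.}

The proof uses a renewal equation for the leader, which starts afresh when it finds itself far ahead of the other particles. This idea goes back to Kuczek's break points \cite{kuczek} and to the Ornstein-Zernike theory of percolation \cite{ccc}. Here paths can cross without merging, so the renewal is only approximate, and most of the work goes into controlling the error. We first bound the density and show that one particle screens those behind it. We then solve the renewal equation and invert a Laplace transform. The constants $c,C>0$ change from line to line. They may depend on $N$ and $\gamma$, but never on the configuration.

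Two properties of the {\em genealogy} will be used throughout. Let a merged particle inherit the ancestors of both its parents. First, the descendants of any set of particles form by themselves a copy of the process. Adding particles therefore only enlarges the configuration, which also defines the process for infinite configurations of bounded mean density. The process is contained in a free branching Brownian motion, and a line of descent which follows the first child at each splitting is a Brownian motion.

Second, paint one particle and its descendants blue and all others red, with leaders $R^{\rm b}_t$ and $R^{\rm r}_t$. Then the red particles are contained in a copy of the process which starts from the initial red ones and is {\em independent of the blue ones}. Indeed, when a red particle merges into a blue one, keep it as a green particle. Green particles ignore blue ones, have green offspring, and give red when merging with red. Red and green together form the required copy.

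We begin with a {\em bound on the density}, of the kind known as coming down from infinity \cite{cdi}. For every configuration $\xi$, unit interval $J$, $0<t\le1$ and $b\ge1$,
\begin{equation}\label{eq:cdi}
\E_\xi\,\xi_t(J)\le \frac Ct,\qquad
\E_\xi\,\xi_1([b,\infty))\le Ce^{-cb^2}\ \text{ if }\xi\subset(-\infty,0].
\end{equation}
It suffices to treat finite $\xi$. Put $W(\xi)=\sum_{x\in\xi}1/\cosh(x-x_0)$ with $x_0\in J$. Free evolution multiplies its mean by at most $e^{2t}$. Cut the line into cells of small length $\ell$ and pair off the particles in each cell. The unpaired ones have total weight at most $C/\ell$. By Brownian scaling, a pair left on its own has probability at least $c\ell$ to merge within a time $\ell^2$, without splitting or moving further than 1. This removes a fixed fraction of its weight. Summing over pairs and unpaired particles,
\[
\E_\xi W(\xi_{\ell^2})\le e^{2\ell^2}W(\xi)-c\ell\,[W(\xi)-C/\ell]\le(1-c'\ell)W(\xi)+C .
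\]
Iterating $t/\ell^2$ times, with $\ell$ a small fraction of $t$, gives $\E_\xi W(\xi_t)\le\frac14W(\xi)+C/t$. Thus $f(t)=t\,\E_\xi W(\xi_t)$ satisfies $f(2t)\le f(t)/2+2C$ and $f(0^+)=0$. Hence $f\le4C$, which is the first bound.

For the second, put $t_j=2^{-j}$ and $b_j=2^{-j/4}b$. A line of descent from $(-\infty,0]$ which ends beyond $b$ lies below $b_j$ at time $t_j$ for large $j$. So, for some $j\ge0$, it lies below $b_{j+1}$ at time $t_{j+1}$ and beyond $b_j$ at time $t_j$. By the first bound at time $t_{j+1}$ and free evolution afterwards, the mean number of particles ending such a line is at most $C2^j\exp(-cb^22^{j/2})$. Summing over $j$ proves \eqref{eq:cdi}.

Let $S$ be the set of finite configurations with leader at 0. Following one line of descent gives $R_t\ge B_t$ and $R_1\ge R_t+B'_{1-t}$, with $B'$ independent of $R_t$. So \eqref{eq:cdi} bounds every exponential moment of $R_t$, uniformly in $\xi\in S$ and $t\le1$.

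Next we need the {\em Poisson equilibrium}; the argument is that of Ref.~\cite{as}. Let $T$ start from $\phi$, and let $\tilde T$ be an independent solution starting from a compactly supported $g$. Write $(f,g)=\int fg$, and let a superscript $\epsilon$ denote smoothing with the heat kernel. By It\^o's formula, the $t$-derivative of $\langle\exp[-N(T_t,\tilde T^\epsilon_{Y-t})]\rangle$ is $-N$ times the average of the same exponential multiplied by
\[
\big(T(1-T),\tilde T^\epsilon(1-\tilde T^\epsilon)\big)-\big(T^\epsilon(1-T^\epsilon),\tilde T(1-\tilde T)\big).
\]
This is bounded by $2\int\tilde T$, which has finite mean, and it vanishes as $\epsilon\to0$. Therefore $\langle e^{-N(T_Y,g)}\rangle=\langle e^{-N(\phi,\tilde T_Y)}\rangle$. By \eqref{eq:dual}, this says that a Poisson configuration of density $N\phi$ evolves into one of random density $NT$. In particular, the Poisson process $\Pi$ of density $N$ is stationary. Moreover, select each point $y$ of $\Pi_0$ with probability $\phi(y)$. The particles of $\Pi_t$ which have no selected ancestor then have, at $x$, the mean density
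\begin{equation}\label{eq:poisson}
N-N\avg{T(x,t)}=N\,\E_{\delta_x}\prod_{y\in\xi_t}[1-\phi(y)].
\end{equation}

Because of splitting, $\E_{\delta_0}R_1>0$, so $q=\E_{\delta_0}e^{-\beta R_1}<1$ for some $\beta>0$. Following the rightmost descendant at each integer time gives $\Pb_{\delta_0}(R_n\le0)\le q^n$. We can also {\em steer} towards the origin, following the leftmost descendant when on the positive side and the rightmost one otherwise. The resulting position obeys $\E e^{\beta|X_{n+1}|}\le q\,\E e^{\beta|X_n|}+C$, whence
\begin{equation}\label{eq:steer}
\Pb_{\delta_x}\big(\xi_n([-r,r])=0\big)\le e^{-\beta r}\big(q^ne^{\beta|x|}+C\big).
\end{equation}

These facts show that any excess over the equilibrium density decays exponentially. For every $\xi$, unit interval $J$ and integer $n\ge1$,
\begin{equation}\label{eq:excess}
\E_\xi\,\xi_n(J)\le N+Ce^{-cn}.
\end{equation}
To see this, add one particle at $y$ to $\Pi_0$. Let $e_n(y,J)$ be the mean number of particles in $J$ at time $n$ which descend from it but not from $\Pi_0$. Take $\phi=1-p$ in \eqref{eq:poisson}. A particle whose only ancestor is an unselected point is counted there. By Mecke's formula for Poisson processes, such particles have density $pNe_n(0,\R)$. Dividing by $p$ and letting $p\to0$,
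\[
e_n(0,\R)\le\Pb_{\delta_0}(\xi_n(\R)=1)\le2q^n .
\]
Free evolution also gives $e_n(y,J)\le e^n\,\Pb(y+B_n\in J)$. Now evolve $\xi$ up to time 1 and add an independent $\Pi$ at that time. This gives $\E\,\xi_{n+1}(J)\le N+\E\sum_{y\in\xi_1}e_n(y,J)$. Use the first bound on $e_n$ within a distance $4n$ of $J$ and the second elsewhere. Together with \eqref{eq:cdi}, they yield \eqref{eq:excess}.

We can now prove the {\em screening property}. There is $a'>0$ such that, if the blue ancestor starts at the origin, then whatever the red particles,
\begin{equation}\label{eq:screen}
\Pb\big(\text{a red particle lies in }[-a'n,a'n]\text{ at time }n\big)\le Ce^{-cn}.
\end{equation}
Suppose first that we have, instead of one ancestor, a {\em seed}: a Poisson process of density $N$ on $[-r,r]$. The other particles are arbitrary and may depend on it. Complete the seed with auxiliary particles to a Poisson process $\Pi_0$ on the whole line. Put $Z_n=[-an,an]$, with $e^{2\beta a}=1/q$. Let $\varsigma$ be the first $n\ge1$ at which some particle of $\Pi_n\cap Z_n$ does not descend from the seed.

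If $\varsigma=n\ge2$, this particle does not descend from $\Pi_m\cap Z_m$ either, where $m=\lfloor n/2\rfloor$. Stationarity, \eqref{eq:poisson} and \eqref{eq:steer} then give $\Pb(\varsigma=n)\le Cne^{-\beta am}$. Applied to the seed itself, they give $\Pb(\varsigma=n)\le Cne^{-\beta r}$. We may thus fix $r$ so that $\Pb(\varsigma<\infty)\le1/4$ and $e^{-2Nr}<1/2$. Since $\Pi_n$ already has density $N$, \eqref{eq:excess} bounds by $Ce^{-cn}$ the mean number of particles in $Z_n$ outside $\Pi_n$. Let $\mathcal B_n$ be the event that some particle in $Z_n$ at time $n$ does not descend from the seed. We have shown that
\begin{equation}\label{eq:seed}
\Pb(\varsigma=n)+\Pb(\varsigma>n,\ \mathcal B_n)\le Ce^{-cn}.
\end{equation}

A single particle can produce a seed. The law of $\xi_1$ under $\Pb_{\delta_0}$ has a positive density for every number of particles: this is true of the free process, and given the free paths there is a positive probability of no merging. This law therefore dominates $p\mu$ for some $p>0$, where $\mu$ is the law of the seed conditioned on an event of probability at least $1/2$. Starting from $\mu$ at most doubles the probabilities above.

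Let $B$ be a blue line of descent. An {\em attempt} started at an integer time $m$ lets the particle at $B_m$ evolve for one unit of time. An auxiliary coin then declares, with total probability $p$, that its descendants are a sample of $\mu$ centred at $B_m$. The attempt ends at time $m+1$ if the coin fails, and at $m+1+\varsigma$ otherwise. When it ends, we erase the auxiliary particles and start a new one. Given the past, each attempt lasts for ever with probability at least $p/2$, and its duration, when finite, has an exponential tail by \eqref{eq:seed}. The starting time of the last attempt thus has an exponential tail too. Up to a probability $Ce^{-cn}$, the attempt running at time $n$ started at some $m\le n/2$ with $|B_m|\le an/4$. For $n\ge8$, the interval $B_m+Z_{n-m-1}$ then contains $[-an/8,an/8]$. Summing \eqref{eq:seed} over $m$ proves \eqref{eq:screen} with $a'=a/8$.

We turn to the {\em generating function} $G_t(\xi;z)=\E_\xi e^{zR_t}$, for $\xi\in S$. Fix $\gamma\ge0$, and put $g_n=G_n(\delta_0;\gamma)$ and $\bar g_n=\sup_SG_n(\cdot\,;\gamma)$. The sequence $g_n$ is supermultiplicative, $\bar g_n$ is submultiplicative, and $g_n\le G_n\le\bar g_n$. For $\gamma>0$, summing over the particles present at time 1 and using \eqref{eq:cdi} gives $\bar g_{n+1}\le Cg_n$. The two sequences thus have the same growth rate $\omega(\gamma)$, with $g_n\le e^{n\omega}\le\bar g_n$, and
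\begin{equation}\label{eq:apriori}
c\,e^{n\omega(\gamma)}\le G_n(\xi;\gamma)\le C\,e^{n\omega(\gamma)}.
\end{equation}
This is trivial at $\gamma=0$, where $\omega=0$. The function $\omega$ is convex. Comparison with one line of descent and with the free process gives $\gamma^2\le\omega\le1+\gamma^2$, and Jensen's inequality gives $\omega\ge\gamma\,\E_{\delta_0}R_1$.

Let $S_K\subset S$ consist of the configurations in which all particles but the leader lie in $(-\infty,-K]$, and paint the leader blue. We claim that there is an integer stopping time $\tau\ge1$, infinite if there are no red particles, such that $R_n=R_n^{\rm b}$ for $n<\tau$ and
\begin{equation}\label{eq:gap}
\begin{gathered}
d_n=\sup_{\xi\in S_K}e^{-n\omega(\gamma)}\,\E_\xi\big[e^{\gamma R_n};\tau=n\big]\le Ce^{-cn},\\
\epsilon_K=\sum_{n\ge1}d_n\to0\quad\text{as }K\to\infty .
\end{gathered}
\end{equation}

For $\gamma=0$, let $\tau$ be the first $n\ge1$ with $R^{\rm r}_n\ge\min(R^{\rm b}_n,-a'n)$. If $\tau=n$, one of three things happens. Either $R^{\rm b}_n\le-a'n$, or a red particle lies in $[-a'n,a'n]$, or the red leader has moved from $(-\infty,0]$ to beyond $a'n$ in the last step. These events have probabilities at most $q^n$, $Ce^{-cn}$ and $Ce^{-cn^2}$, by \eqref{eq:screen} and \eqref{eq:cdi}, uniformly in $K$. Each $d_n$ tends to zero as $K\to\infty$, again by \eqref{eq:cdi}. So \eqref{eq:gap} follows by dominated convergence.

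For $\gamma>0$, let $\tau$ be the first $n$ with $R^{\rm r}_n>R^{\rm b}_n$. On $\{\tau\ge n\}$ we have $R^{\rm r}_{n-1}\le\frac12(R^{\rm r}_{n-1}+R^{\rm b}_{n-1})$. Dominating the red particles by the independent copy and using \eqref{eq:apriori} at $\gamma/2$,
\[
\E_\xi\big[e^{\gamma R_n};\tau=n\big]\le\bar g_1\,\E_\xi\, e^{\frac\gamma2(R^{\rm r}_{n-1}+R^{\rm b}_{n-1})}
\le Ce^{-\gamma K/2}\,e^{2n\omega(\gamma/2)}.
\]
This proves \eqref{eq:gap} provided that
\begin{equation}\label{eq:strict}
2\,\omega(\gamma/2)<\omega(\gamma).
\end{equation}
We shall deduce \eqref{eq:strict} from the case $\gamma=0$, which does not use it.

We are ready to write the {\em renewal equation}. Let $\hat\xi$ denote $\xi$ shifted so that its leader is at 0. On bounded functions on $S$, with the supremum norm, define $Mf(\xi)=\E_\xi[e^{zR_1}f(\hat\xi_1)]$, so that $G_n=M^n1$. Choose $b$ such that $\Pb_\xi(R_1\le b)\ge1/2$ for all $\xi\subset(-\infty,0]$. Paint a leader blue, and let $\mathcal E$ be the event that, in the first unit of time,
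\begin{itemize}
\item the blue particle does not split and ends beyond $K+b$,
\item the independent copy containing the red particles ends below $b$,
\item an extra coin succeeds.
\end{itemize}
The coin is tuned so that the last two conditions have joint probability exactly $1/2$. Write $M=M_0+M_1$, where $M_1$ is the contribution of $\mathcal E$. On $\mathcal E$ we have $\hat\xi_1\in S_K$, and
\[
M_11=s(z)=\frac1{2e}\,\E\big[e^{zB_1};B_1\ge K+b\big]
\]
does not depend on $\xi$.

Take $z=\gamma$ and put $\zeta_0=e^{-\omega(\gamma)}$. Decomposing $M^n1$ according to the first factor $M_1$ and using both sides of \eqref{eq:apriori}, we find
\begin{equation}\label{eq:c0}
s(\gamma)\sum_{n\ge0}\zeta_0^{n+1}M_0^n1\le C_0,\qquad C_0\text{ independent of }K .
\end{equation}
Also, $\zeta_0^nM_0^n1\le C\zeta_0^jM_0^j1$ for $j\le n$. Averaging over $j$ shows that $\zeta_0^n\|M_0^n\|\to0$. Being submultiplicative, this sequence decays exponentially.

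Now let $\G=\sum_{n\ge0}\zeta^nG_n$, so that $\G=1+\zeta M\G$, and let a star denote the value at $\delta_0$. For $\xi\in S_K$, apply the Markov property at $\tau$ to the whole system and to its blue part. This gives $\G(\xi)=\G_*+\Delta\G(\xi)$, where
\[
\Delta f(\xi)=\E_\xi\Big[\zeta^\tau\big(e^{zR_\tau}f(\hat\xi_\tau)-e^{zR^{\rm b}_\tau}f(\hat\xi^{\rm b}_\tau)\big);\ \tau<\infty\Big].
\]
We arrive at the exact equation
\begin{equation}\label{eq:renewal}
\G=1+\zeta s\,\G_*+\zeta(M_0+M_1\Delta)\G .
\end{equation}

Put $F=\sum_n\zeta^nM_0^n$ and $\mathcal K=\{|\zeta|\le\zeta_0,\ \re z=\gamma\}$. On $\mathcal K$, \eqref{eq:gap} and \eqref{eq:c0} give $\|F\zeta M_1\Delta\|\le2C_0\epsilon_K$. We take $K$ so large that this is at most $1/4$. The series for $F$ and $\Delta$ converge geometrically on $\mathcal K$. Since $\E_\xi e^{(\gamma\pm1)R_n}\le C^n$, H\"older's inequality extends the convergence to a domain $\{|\zeta|<\zeta_0e^{\delta},\ |\re z-\gamma|<\delta\}$. All our operators are bounded and analytic there, hence uniformly Lipschitz after reducing $\delta$. In particular, we may assume $\|F\zeta M_1\Delta\|\le1/2$ on this domain. Define
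\[
U=(1-F\zeta M_1\Delta)^{-1}F1,\qquad V=\zeta sU,\qquad \Phi=V_* .
\]
Equation \eqref{eq:renewal} reads $\G=(1+\zeta s\G_*)U$, so that
\begin{equation}\label{eq:solution}
\G=\frac{U}{1-\Phi},\qquad 1+\zeta s\,\G_*=\frac1{1-\Phi}.
\end{equation}

It remains to locate the {\em zeros of $1-\Phi$}. At $z=\gamma$, \eqref{eq:apriori} shows that $\G_*$ is of exact order $1/(\zeta_0-\zeta)$ as $\zeta\uparrow\zeta_0$. So $\zeta_0$ is a simple zero. To exclude other zeros on $\mathcal K$, we use the fact that an isolated particle may just diffuse for one unit of time, which has weight $e^{z^2-1}$. Put $Lf=\E_{\delta_0}[e^{zR_1}f(\hat\xi_1);\text{ a splitting occurs}]$. At $\delta_0$, the relation $V=\zeta s+\zeta(M_0+M_1\Delta)V$ reads $\Phi=\zeta s+\zeta(e^{z^2-1}-s)\Phi+\zeta LV$. Equivalently,
\begin{equation}\label{eq:phi}
(1-\Phi)\big(1+\zeta s-\zeta e^{z^2-1}\big)=1-\zeta e^{z^2-1}-\zeta LV .
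\end{equation}
On $\mathcal K$ we have $\|V-\zeta sF1\|\le4C_0^2\epsilon_K$, and $|\zeta sF1|$ is largest at $(\zeta_0,\gamma)$. Hence $|V|\le V(\zeta_0,\gamma)+8C_0^2\epsilon_K$ pointwise on $S$. Since \eqref{eq:phi} vanishes at $(\zeta_0,\gamma)$, this yields $|\zeta LV|\le1-\zeta_0e^{\gamma^2-1}+C\epsilon_K$. The second factor on the left of \eqref{eq:phi} has modulus at most 3, because $\omega\ge\gamma^2$. Therefore, on $\mathcal K$,
\begin{equation}\label{eq:nozero}
3\,|1-\Phi|\ge\zeta_0e^{\gamma^2-1}-\re\big(\zeta e^{z^2-1}\big)-C\epsilon_K ,
\end{equation}
with $C$ independent of $K$.

By \eqref{eq:solution}, the zeros of $1-\Phi$ on $\mathcal K$ are exactly the points where $\G_*$ is unbounded as $\zeta$ is approached along its radius. They thus do not depend on $K$. Letting $K\to\infty$ in \eqref{eq:nozero} leaves only the zero $(\zeta_0,\gamma)$. For a fixed large $K$, \eqref{eq:nozero} also bounds $|1-\Phi|$ from below uniformly in $|\text{Im}\,z|\ge1$.

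We can now extract $G_n$ from \eqref{eq:solution} by Cauchy's formula, on a circle slightly larger than $|\zeta|=\zeta_0$. For $z$ near $\gamma$, Rouch\'e's theorem shows that it encloses one simple pole. This pole is analytic in $z$, and we call it $e^{-\omega(z)}$. For $z$ close to the line $\re z=\gamma$ and away from the real axis, it encloses none. Thus, for some $\delta>0$ and uniformly in $\xi\in S$,
\begin{equation}\label{eq:pole}
G_t(\xi;z)=e^{t\omega(z)}\big[h_z(\xi)+O(e^{-\delta t})\big],\qquad|z-\gamma|<\delta .
\end{equation}
Here $h_z$ is analytic, $h_0=1$, and $c\le|h_z|\le C$ by \eqref{eq:apriori}. Moreover, for every $\theta_0>0$ there is $\delta'>0$ such that
\begin{equation}\label{eq:away}
|G_t(\xi;\gamma'+i\theta)|\le Ce^{t[\omega(\gamma')-\delta']},\qquad|\gamma'-\gamma|<\delta',\quad|\theta|\ge\theta_0 .
\end{equation}

If $\omega''(\gamma)$ vanished, \eqref{eq:pole} would give $R_t$ a bounded variance under the law weighted by $e^{\gamma R_t}$. Its characteristic function at a small fixed $\theta$ could then not tend to zero, contradicting \eqref{eq:away}. So $\omega''(\gamma)>0$. At $\gamma=0$, this and convexity prove \eqref{eq:strict} for every $\gamma>0$. The argument is therefore complete for all $\gamma\ge0$.

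So far $t$ is an integer, but the length of the time step played no role. With a step $1/j$, we find that $e^{-t\omega(\gamma)}G_t$ converges along multiples of $1/j$, necessarily to the same limit $h_\gamma$. Hence $\E_\xi[e^{zR_t}h_z(\hat\xi_t)]=e^{t\omega(z)}h_z(\xi)$ for rational $t\in[0,1]$ and real $z\ge0$. The left-hand side is the uniform limit of $e^{-n\omega}G_{n+t}$, so it is continuous in $t$. It is also analytic in $z$, so the identity holds for all $t\in[0,1]$ and complex $z$ near $\gamma$. The Markov property then extends \eqref{eq:pole} and \eqref{eq:away} to all real $t\ge0$.

The {\em inversion} follows the method of Bahadur and Rao \cite{br}. By compactness, the estimates are uniform for $\gamma$ in an interval $[-\gamma_0,\gamma_1]$, with $\gamma_0$ small and $\gamma_1$ arbitrary. Let $\rho=\omega'(\gamma)Y$. Let $H_Y$ be the distribution function of $(R_Y-\rho)/\sigma_\gamma$ under the law weighted by $e^{\gamma R_Y}/G_Y$. Expanding \eqref{eq:pole}, its characteristic function for $|\kappa|\le\theta_0\sigma_\gamma$, with $\theta_0$ small, is
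\[
e^{-\kappa^2/2}\Big[1+Y^{-1/2}\big(a_1\,i\kappa+a_3\,(i\kappa)^3\big)\Big]+O\big(Y^{-1}|\kappa|e^{-\kappa^2/8}\big),
\]
with bounded coefficients $a_1$ and $a_3$. For larger $|\kappa|$ it is exponentially small in $Y$, by \eqref{eq:away}.

Let $H$ be the function whose derivative has the first term as its Fourier transform, with $H(-\infty)=0$. Esseen's inequality \cite{feller} bounds $\sup|H_Y-H|$ by $C/Y$ plus the integral, over $|\kappa|\le Y$, of the modulus of the difference of the two transforms divided by $\pi|\kappa|$. So $H_Y=H+O(1/Y)$. For $\gamma\ge0$,
\[
\Pb_\xi(R_Y\ge\rho)=G_Y(\xi;\gamma)\,e^{-\gamma\rho}\int_{[0,\infty)}e^{-\gamma\sigma_\gamma y}\,dH_Y(y).
\]
The Gaussian part of $H$ contributes $\frac12e^{\gamma^2\sigma_\gamma^2/2}\erfc(\gamma\sigma_\gamma/\sqrt2)$ to the integral, which is of order $1/(1+\gamma\sigma_\gamma)\ge cY^{-1/2}$. The rest of $H$ contributes $O(Y^{-1/2})/(1+\gamma\sigma_\gamma)$. The remainder $H_Y-H$ contributes $O(1/Y)$, by partial integration. Thus $\Pb_\xi(R_Y\ge\rho)$ is given by the right-hand side of \eqref{eq:main}, with $h_\gamma(\xi)$ in place of $A_k$, uniformly in $\xi\in S$. For $\gamma\le0$, the same computation applies to $\Pb_\xi(R_Y<\rho)$. Expanding $T^k$ in powers of $1-T$ and using \eqref{eq:dual} gives \eqref{eq:main} with
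\[
A_k(\gamma)=\sum_{j=1}^k(-1)^{j-1}\binom kj\,h_\gamma(j\delta_0),
\]
once we know that this sum is positive.

Positivity comes together with the first physical consequence, the dominance of {\em black spots}. By \eqref{eq:dual} and inclusion-exclusion, $\avg{T^k}$ is the probability that each of $k$ particles started at 0 has a descendant beyond $\rho$. By \eqref{eq:cdi}, with probability at least $1/2$ they leave at time 1 a bounded number of particles in a bounded interval, with bounds independent of $k$. With probability at least $c$, these merge by time 2 into a single particle on the positive axis. Therefore
\[
\avg{T^k(\rho,Y)}\ge c\avg{T(\rho,Y-2)}\ge c'\avg{T(\rho,Y)},
\]
where the last step uses \eqref{eq:main} for $k=1$. This proves $A_k>0$ and completes the proof of \eqref{eq:main}.

We may also let $k\to\infty$, both in this inequality and in the estimate for $\Pb_{k\delta_0}(R_Y\ge\rho)=\avg{1-(1-T)^k}$. For large $Y$ and $vY\le\rho\le v_1Y$, we get
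\begin{equation}\label{eq:black}
c\avg{T}\le\text{Prob}(T=1)\le\text{Prob}(T>0)\le C\avg{T}.
\end{equation}
A finite fraction of the amplitude thus comes from events which are exactly black, even where $\avg T$ is exponentially small.

The second moment is fixed exactly by the intercept. Average \eqref{eq:sfkpp}, multiply by $\gamma e^{\gamma\rho}$ and integrate over $\rho$. This gives
\[
\partial_YG_Y(\delta_0)=(1+\gamma^2)G_Y(\delta_0)-[2G_Y(\delta_0)-G_Y(2\delta_0)].
\]
Integrating from $Y$ to $Y+1$ and using \eqref{eq:pole}, we find $\omega A_1=(1+\gamma^2)A_1-A_2$. Along every ray $\rho/Y=\omega'(\gamma)\ge v$, therefore,
\begin{equation}\label{eq:ratio}
\lim_{Y\to\infty}\frac{\avg{T^2}}{\avg{T}}=1+\gamma^2-\omega(\gamma)>0 .
\end{equation}
The ratio equals the amount by which pomeron loops lower the linear intercept. It reduces to $\avg{T^2}=\avg{T}$ at $\gamma=0$. In the Gaussian picture it would vanish for $\rho-vY>\sigma^2$, where the dilute tail of the front takes over. For \eqref{eq:sfkpp} there is no such transition, and the analyticity of $\omega$ excludes any singular ray ahead of the front.

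Formula \eqref{eq:main} also determines the {\em window of diffusive scaling}. Some derivative $\omega^{(m)}(0)$ with $m\ge3$ is non-zero. Otherwise, by analyticity, $\omega$ would be a quadratic polynomial on all of $[0,\infty)$, and $\gamma^2\le\omega\le1+\gamma^2$ would force $v=0$. Take the smallest such $m$, and let $0\le y=\rho-vY=o(Y)$. Then $\gamma\sim y/\sigma_0^2$, and
\[
\omega(\gamma)Y-\gamma\rho=-\frac{y^2}{2\sigma_0^2}+[1+o(1)]\,\frac{\omega^{(m)}(0)}{m!}\,Y\Big(\frac{y}{\sigma_0^2}\Big)^m .
\]
The function $e^{x^2/2}\erfc(x/\sqrt2)$ has a bounded logarithmic derivative with respect to $\log x$. Its values at $\gamma\sigma_\gamma$ and $y/\sigma_0$ are thus equivalent, and \eqref{eq:main} gives
\begin{equation}\label{eq:window}
\frac{\avg{T}}{\frac12\erfc\big(y/\sqrt2\sigma_0\big)}\to1
\qquad\text{if and only if}\qquad y=o\big(Y^{1-1/m}\big).
\end{equation}
The law \eqref{eq:erfc} therefore holds at every noise strength, at least for $y=o(Y^{2/3})$. In the rest of the region $y\ll\sigma_0^2$ it still gives the leading term of $\log\avg{T}$, but for no value of $N$ does it give $\avg{T}$ itself in that whole region.

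We close with what is not proved here. The weak-noise cumulants of Ref.~\cite{bdmm} suggest $m=3$, but we have only shown that $m$ is finite. We have no closed form for $\omega$, and our error terms are not uniform in $N$. Finally, carrying \eqref{eq:main} over to the full BFKL kernel rests on the usual universality assumption, which we have not addressed.

\end{document}
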